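\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PQSym}{\mathbf{PQSym}}
\newcommand{\s}[2]{\langle #1,#2\rangle}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$}

\title{Free and cofree Hopf algebras and large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

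\begin{document}
\maketitle

ABSTRACT. The existence and the structure of free and cofree Hopf algebras depend on primes larger than the degree. There is a sequence of dimensions, in degrees $1$ to $9$, which is realized by such a Hopf algebra in characteristic $0$ and not in characteristic $17$. Moreover, for infinitely many primes $p$, the Jordan form of the square of the antipode of decorated planar forests in characteristic $p$ differs from its form in characteristic $0$ in a degree smaller than $p$.\\

AMS CLASSIFICATION. 16T05, 16T30, 17B62.

\tableofcontents

\section*{Introduction}

Over any field, the Hopf algebra $\h_o$ of ordered forests is isomorphic to the Hopf algebra $\PQSym$ of parking functions. Foissy obtained this in \cite{Foissy1}, by identifying both with a Hopf algebra $\h_p^\D$ of decorated planar forests. He then found the general reason \cite{Foissy2}: a graded, connected Hopf algebra which is free and cofree is determined by its Poincar\'e-Hilbert series. To classify these objects, it remains to know which series occur. This is studied in \cite{Foissy2} in characteristic zero. The recent work \cite{Yu} treats subalgebras and quotients over any field, but we know of no result on the series in positive characteristic.

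The answer does depend on the field. The algebra $K[X]$ is free and cofree in characteristic zero, but not in characteristic $p$, where $X^p$ is primitive. This obstruction begins in degree $p$, as do the special features of characteristic $p$ in the theorems of Borel and Milnor-Moore \cite{Milnor}. So the natural guess is that characteristic $p$ behaves like characteristic $0$ in all degrees $n<p$.\\

We show that this guess is false. By theorem \ref{main}, some sequence $(h_1,\ldots,h_9)$ gives the first dimensions of a free and cofree Hopf algebra over $\Q$, and of none over a field of characteristic $17$. Hence no numerical criterion can describe the possible series uniformly for all $p>n$. The proof passes to Lie bialgebras by Etingof-Kazhdan quantization. A piece of the smallest free and cofree Lie bialgebra is then described by explicit operators on triangular cacti, and the prime $17$ comes from the $13$ cacti with four triangles.

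The antipode gives an infinite family of primes larger than the degree. It is known that $(S^2-Id)^n$ vanishes in degree $n$ \cite{Aguiar,Grinberg}. We compute $(S^2-Id)^{n-1}$, and prove that its rank on decorated planar forests drops modulo every prime $p>n$ which divides the term $a_{n-1}$ of the sequence $1,1,3,7,25,81,331,1303,\ldots$ There are infinitely many such primes (theorem \ref{antipode}). For example, the Jordan form of $S^2$ on $\PQSym$ in degree $18$ is not the same in characteristics $0$ and $331$. These facts recall the large torsion primes found by Williamson in Schubert calculus \cite{Williamson}, though the methods are unrelated.

We fall short of a description of the possible series in characteristic $p$. In particular, we have only one prime for the existence problem, and we do not know if there are infinitely many.\\

The text is organised in five sections. The first one shows how free and cofree Hopf algebras are built degree by degree, and the second one deals with the antipode. Cacti are introduced in the third section and Lie bialgebras in the fourth. The last section relates them and proves the theorem on the prime $17$.\\

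{\bf Notations}. \begin{enumerate}
\item $K$ is a commutative field. Homogeneous components are finite-dimensional, Hopf algebras are graded and connected, and $*$ denotes the graded dual.
\item $H_+$ is the augmentation ideal of $H$. For $x\in H_+$, we write $\tdelta(x)=\Delta(x)-x\otimes 1-1\otimes x=\sum x'\otimes x''$. The space $Prim(H)$ is the kernel of $\tdelta$; for a Lie bialgebra $\g$, $Prim(\g)$ is the kernel of the cobracket $\delta$.
\end{enumerate}

\section{Free and cofree Hopf algebras}

\subsection{Decorated planar forests}

Let $\D$ be a graded set. The Hopf algebra $\h_p^\D$ has for basis the planar rooted forests with vertices decorated by $\D$. Its product is the concatenation and its coproduct is the sum over admissible cuts. It is defined over $\Z$, and it is multigraded by the number of occurrences of each decoration.

We shall use the following result of \cite{Foissy1}. Over any field, $\h_o$ and $\PQSym$ are isomorphic to $\h_p^{\D_o}$, and the Hopf algebra $\FQSym$ of permutations is isomorphic to $\h_p^{\D_{ho}}$. In degrees $1,2,3,4$, the set $\D_o$ has $1,1,7,66$ elements, and the set $\D_{ho}$ has $1,0,1,6$ elements.

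\subsection{Adding one degree}

An {\it $n$-bialgebra} is a space $H=K\oplus H_1\oplus\ldots\oplus H_n$ with a graded product and a graded coproduct, defined and satisfying the axioms of a bialgebra in total degree $\leq n$. To an $(n-1)$-bialgebra $H$ we attach two spaces:
\begin{eqnarray*}
L_n(H)&=&(H_+\otimes H_+)_n/Vect(xy\otimes z-x\otimes yz\mid x,y,z\in H_+),\\
M_n(H)&=&\{t\in (H_+\otimes H_+)_n\mid (\tdelta\otimes Id)(t)=(Id\otimes \tdelta)(t)\}\:=\:L_n(H^*)^*.
\end{eqnarray*}
In an $n$-bialgebra, the product and $\tdelta$ give maps $L_m\longrightarrow H_m\longrightarrow M_m$ for all $m\leq n$. We call $H$ {\it free} if all the maps on the left are injective. This means that $H$ agrees with a tensor algebra in degrees $\leq n$. We call $H$ {\it cofree} if $H^*$ is free, that is to say if all the maps on the right are surjective.

Let $H$ be a free $(n-1)$-bialgebra, with space of generators $Q$. Then $L_n=T(Q)_n$. The coproduct extends multiplicatively to $T(Q)$, and $\tdelta$ gives a map:
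$$\varphi_n:L_n\longrightarrow M_n.$$
If $H$ is also cofree, then $L_n$ and $M_n$ have the same dimension, since $H$ and $H^*$ are free with the same series. The next lemma is a truncated form of the uniqueness theorem of \cite{Foissy2}.

\begin{lemma}\label{step}
Let $H$ be a free and cofree $(n-1)$-bialgebra. It extends to a free and cofree $n$-bialgebra with $dim(H_n)=h$ if, and only if:
$$h\geq dim(L_n)+dim(Coker(\varphi_n)).$$
For a given $h$, the extension is unique up to isomorphism.
\end{lemma}

\begin{proof} Such an extension is a factorization of $\varphi_n$ into an injection $L_n\longrightarrow H_n$ and a surjection $H_n\longrightarrow M_n$. Write $H_n=L_n\oplus C$. The extension is given by a map $C\longrightarrow M_n$ which induces a surjection onto $Coker(\varphi_n)$. Changing the complement $C$ adds to this map an arbitrary map with values in $Im(\varphi_n)$. So only the surjection $C\longrightarrow Coker(\varphi_n)$ matters. It exists exactly under the stated condition, and is then unique up to $GL(C)$. \end{proof}\\

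The extension is called {\it minimal} when equality holds. By induction, a free and cofree $n$-bialgebra is determined by its dimensions, and it extends to a free and cofree Hopf algebra.

\begin{defi}
$\E_n(K)$ is the set of the sequences $(dim(H_1),\ldots,dim(H_n))$, where $H$ is a free and cofree Hopf algebra over $K$.
\end{defi}

\begin{prop}\label{compare}
The set $\E_n(K)$ depends only on the characteristic of $K$. For every prime $p$, $\E_n(\F_p)\subseteq \E_n(\Q)$, and the inclusion is strict if $p\leq n$.
\end{prop}

\begin{proof} By lemma \ref{step} and induction, a free and cofree $(n-1)$-bialgebra over $K$ comes from the prime field. So the rank of $\varphi_n$ can be computed there, which gives the first point.

Suppose that a free and cofree $(n-1)$-bialgebra over $\F_p$ is the reduction of one over $\Z_{(p)}$. Then $L_n$ and $M_n$ are free modules, compatible with reduction. Given an extension modulo $p$, lift the map $C\longrightarrow M_n$ in any way. By Nakayama's lemma, $L_n\oplus C\longrightarrow M_n$ is still surjective. By induction, this gives the inclusion.

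Finally, $\Q[X]$ realizes $(1,\ldots,1)$. Over $\F_p$, the algebra $\F_p[X]$ is free and cofree up to degree $p-1$, and $\varphi_p(X^p)=0$. So $h_1=\ldots=h_{p-1}=1$ forces $h_p\geq 2$. \end{proof}

\section{The square of the antipode}

\subsection{The last non-zero power of $S^2-Id$}

We define an operator $f_n$ on the span of the words of length $n$ by $f_1=Id$ and:
\begin{equation}\label{E1}
f_n(w)=-\sum_{\substack{w=w'w''\\ |w'|=i,\:|w''|=j,\: i,j\geq 1}}\binom{n-2}{i-1}[f_i(w'),f_j(w'')].
\end{equation}
Its values are Lie polynomials, and it commutes with substitutions of letters.

\begin{prop}\label{top}
Let $H$ be a Hopf algebra and $N=S^2-Id$. On $H_n$, $N^n=0$ and $N^{n-1}$ is the composition:
$$H_n\longrightarrow H_1^{\otimes n}\stackrel{f_n}{\longrightarrow} H_1^{\otimes n}\longrightarrow H_n,$$
where the first map is the iterated $\tdelta$ and the last one is the product.
\end{prop}

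\begin{proof} This is clear if $n=1$. For $x\in H_n$, the antipode satisfies $x+S(x)+\sum S(x')x''=0$. Applying $S$ to this relation and subtracting, we get $N(x)=\sum \left(S(x')x''-S^2(x'')S(x')\right)$. As $S^2$ is an algebra morphism, for all $t\geq 0$:
$$S^{2t}N(x)=\sum \left(S^{2t}(Sx')\,S^{2t}(x'')-S^{2t+2}(x'')\,S^{2t}(Sx')\right).$$
We take the $(n-2)$-th finite difference in $t$. Let $i$ and $j$ be the degrees of $x'$ and $x''$. By induction, the $i$-th difference of $S^{2t}(Sx')$ and the $j$-th difference of $S^{2t}(x'')$ vanish. So only one term remains in the Leibniz rule:
$$N^{n-1}(x)=\sum\binom{n-2}{i-1}\left[SN^{i-1}(x'),N^{j-1}(x'')\right].$$
By induction, $N^{i-1}(x')$ is a Lie polynomial in $H_1$. It is therefore primitive, and $S$ changes its sign. By coassociativity, we recover (\ref{E1}). Finally $N^{n-1}(x)$ is primitive, so $N^n(x)=0$. \end{proof}\\

We put $a_0=a_1=1$ and $a_{k+1}=a_k+2ka_{k-1}$. Equivalently:
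\begin{equation}\label{E2}
a_k=\sum_{0\leq 2j\leq k}\frac{k!}{j!(k-2j)!}.
\end{equation}
The first values are:
$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
k&1&2&3&4&5&6&7&8&9\\
\hline a_k&1&3&7&25&81&331&1303&3\cdot 1979&5\cdot 11\cdot 487
\end{array}$$

\begin{lemma}\label{drop}
Let $p>n$ be a prime dividing $a_{n-1}$. On the span of the $n!$ words which use $n$ given letters once each, the rank of $f_n$ is smaller over $\F_p$ than over $\Q$.
\end{lemma}

\begin{proof} Let $k=n-1$ and let the letters be $x_1,\ldots,x_k,y$. Let $Alt$ be the signed sum over the permutations of the $x_i$. As $k!$ is invertible in $\Z_{(p)}$, the image of $Alt$ is a direct summand, with a complement, both stable under $f_n$. A rank cannot increase modulo $p$. So it is enough to prove that, on the image of $Alt$, $f_n$ is non-zero and divisible by $p$.

The alternating Lie polynomials form a line, spanned by $\ell=Alt[x_1,[x_2,\ldots[x_k,y]\ldots]]$. We put $e=Alt(x_1\ldots x_ky)$ and $f_n(e)=c_k\ell$. By the Jacobi identity, a Lie polynomial in $i\geq 3$ of the $x$'s is killed by antisymmetrization. So only $i=1$ and $i=2$ contribute to (\ref{E1}). We have $f_2(x_1x_2)=-[x_1,x_2]$, and $[[x_1,x_2],z]$ has the same antisymmetrization as $2[x_1,[x_2,z]]$. Hence $c_k=-c_{k-1}+2(k-1)c_{k-2}$, that is to say $c_k=(-1)^ka_k$.

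Consider the scalar product for which the words are orthonormal. By (\ref{E1}) and induction, $f_n$ is self-adjoint: transposition fixes the terms $f_i(w')f_j(w'')$, and exchanges the terms $f_j(w'')f_i(w')$ of indices $i$ and $n-i$. So, on the image of $Alt$, $f_n(w)=\lambda(\ell,w)\ell$ for a scalar $\lambda$. As $(\ell,e)=k!$, we obtain $\lambda=(-1)^ka_k/k!$. \end{proof}

\subsection{An infinite family of primes}

The following proof compares nearby terms of the sequence, as is done for $n!+1$ in \cite{Erdos}.

\begin{lemma}\label{primes}
Infinitely many primes $p$ divide a term $a_k$ with $k+1<p$.
\end{lemma}

\begin{proof} All the $a_k$ are odd. For an odd prime $p$, (\ref{E2}) gives $a_p\equiv 1$ modulo $p$, and then $a_{p+1}\equiv 1$. So the sequence has period $p$ modulo $p$.

Two consecutive terms are coprime. Indeed, if $p$ divides $a_k$ and $a_{k+1}$, we can assume $k<p$, and the recurrence run backwards shows that $p$ divides $a_0=1$. The recurrence also gives $a_{k+d}=ua_{k+1}+va_k$ for $d\geq 1$, with integers $u,v$ and $1\leq u\leq (2k+2d+1)^d$. Hence:
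\begin{equation}\label{E3}
gcd(a_k,a_{k+d})\leq (2k+2d+1)^d.
\end{equation}

Suppose that the primes of the statement belong to a finite set $\Sigma$, which we can assume to contain $2$ and $3$. By periodicity, if a prime $p\notin \Sigma$ divides $a_k$, then it divides $k+1$. So, if $k+1$ is of the form $2^i3^j$, all the prime factors of $a_k$ are in $\Sigma$. Then $a_k$ is divisible by a power of some $p\in\Sigma$ which is at least $a_k^{1/|\Sigma|}$.

The number of such $k$ in $[m,2m]$ tends to infinity with $m$. So two of them have the same prime $p$ and are at distance $d=o(m)$. By (\ref{E2}), $a_k\geq \lfloor k/2\rfloor!$. Then (\ref{E3}) gives $(\lfloor m/2\rfloor!)^{1/|\Sigma|}\leq (4m+1)^{o(m)}$, which is false for large $m$. \end{proof}

\begin{theo}\label{antipode}
Let $p>n$ be a prime dividing $a_{n-1}$. Let $d$ be the sum of the degrees of $n$ distinct elements of $\D$. The rank of $(S^2-Id)^{n-1}$ on the component of degree $d$ of $\h_p^\D$ is smaller in characteristic $p$ than in characteristic $0$.

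In particular, for infinitely many primes $p$, there are a degree $n<p$ and a set $\D$ of decorations of degree $1$, such that $S^2$ has fewer Jordan blocks of size $n$ in degree $n$ in characteristic $p$ than in characteristic $0$.
\end{theo}

\begin{proof} The multigraded components are stable under $S$ and defined over $\Z$. So it is enough to prove that the rank drops on the span of the forests which use each of the $n$ chosen decorations once, and no other. We apply proposition \ref{top} to the Hopf subalgebra with these decorations, graded by the number of vertices. The iterated $\tdelta$ is surjective, as it sends the ladders to the words. The product is injective on words. So the rank is that of $f_n$, and we conclude with lemmas \ref{drop} and \ref{primes}. \end{proof}

\begin{cor}
The Jordan form of $S^2$ is not the same in characteristics $0$ and $331$ on the component of degree $18$ of $\h_o$ or $\PQSym$, and on the component of degree $24$ of $\FQSym$.
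\end{cor}

\begin{proof} We take $n=7$, with decorations of degrees $1,2,3,3,3,3,3$ in $\D_o$, and of degrees $1,3,4,4,4,4,4$ in $\D_{ho}$. \end{proof}

\section{Triangular cacti}

From now on, $K$ is $\Q$ or $\F_{17}$.

\subsection{Two families of operators}

We recursively define $\C$ as the polynomial algebra on symbols $\s{a}{b}$, indexed by the unordered pairs of monomials $a,b$ of $\C$. We extend $\s{a}{b}$ bilinearly. The space $\C$ is graded by:
$$|1|=1,\hspace{1cm} |\s{a}{b}c|=|a|+|b|+|c|.$$
Monomials can be drawn as rooted triangular cacti, graded by the number of vertices: $1$ is a single vertex, and $\s{a}{b}c$ is obtained by joining the roots of $a$, $b$ and $c$ by a triangle, the root being that of $c$. We identify the symbol $\s{a}{b}$ with the tensor $a\otimes b+b\otimes a\in S^2\C$, of degree $|a|+|b|$.

\begin{defi}
\begin{enumerate}
\item For $B=\s{a}{b}$, the operator $\lambda_B$ of $\C$ is defined by:
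$$\lambda_B(c)=\s{a}{c}b+\s{b}{c}a+\kappa_B(c),$$
where $\kappa_B$ is the derivation such that:
$$\kappa_B\s{s}{t}=\s{\lambda_Bs}{t}+\s{s}{\lambda_Bt}-\s{a}{s}\s{b}{t}-\s{b}{s}\s{a}{t}.$$
This is extended linearly to all $B\in S^2\C$.
\item For a homogeneous symmetric bilinear form $C$ on $\C$, $\mu_C$ is the derivation such that:
$$\mu_C\s{s}{t}=C(s,t)1+\s{\mu_Cs}{t}+\s{s}{\mu_Ct}.$$
\end{enumerate}
\end{defi}

So $\lambda_B$ raises the degree by that of $B$, and $\mu_C$ lowers it by that of $C$. If $T$ is an operator, we put $T\cdot\s{a}{b}=\s{Ta}{b}+\s{a}{Tb}$ and $(C\cdot T)(s,t)=C(Ts,t)+C(s,Tt)$. For $B=\s{a}{b}$, we denote by $BC$ the operator $c\longmapsto C(b,c)a+C(a,c)b$.

\begin{prop}
For all $B$ and $C$:
\begin{equation}\label{E4}
[\mu_C,\lambda_B]=BC+\lambda_{\mu_C\cdot B}+\mu_{C\cdot \lambda_B}.
\end{equation}
\end{prop}

\begin{proof} Let $B=\s{a}{b}$. We write $\lambda,\kappa,\mu$ for $\lambda_B,\kappa_B,\mu_C$. We write $\lambda',\kappa'$ for the operators attached to $\mu\cdot B$, and $\mu'$ for $\mu_{C\cdot\lambda}$. Let $E$ be the left side of (\ref{E4}) minus the right side. Applying $\mu$ to $\s{a}{c}b+\s{b}{c}a$ gives $[\mu,\lambda-\kappa]=BC+\lambda'-\kappa'$. So $E=[\mu,\kappa]-\kappa'-\mu'$ is a derivation.

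We put $q(s,t)=\s{a}{s}\s{b}{t}+\s{b}{s}\s{a}{t}$, and we define $q'$ in the same way from $\mu\cdot B$. Then:
$$\mu\, q(s,t)=\s{BCs}{t}+\s{s}{BCt}+q'(s,t)+q(\mu s,t)+q(s,\mu t).$$
Consequently:
\begin{eqnarray*}
[\mu,\kappa]\s{s}{t}&=&(C\cdot\lambda)(s,t)1+([\mu,\lambda]-BC)\cdot\s{s}{t}-q'(s,t),\\
(\kappa'+\mu')\s{s}{t}&=&(C\cdot\lambda)(s,t)1+(\lambda'+\mu')\cdot\s{s}{t}-q'(s,t).
\end{eqnarray*}
So $E\s{s}{t}=\s{Es}{t}+\s{s}{Et}$. As $E(1)=0$, an induction on the degree gives $E=0$. \end{proof}

\begin{lemma}\label{separate}
If $c\in\C_n$ is non-zero, with $1<n\leq 9$, then $\mu_C(c)\neq 0$ for some $C$ of degree $<n$.
\end{lemma}

\begin{proof} Let $\s{s}{t}$ be a symbol of maximal degree among the variables of $c$. Let $C$ be equal to $1$ on the pair $\{s,t\}$ and to $0$ on the other pairs of monomials. Then $\mu_C$ kills the entries of all the variables of $c$, for degree reasons. So $\mu_C(c)$ is the partial derivative of $c$ with respect to $\s{s}{t}$. It is non-zero, as the exponents are at most $4$. \end{proof}

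\subsection{Cacti with at most four triangles}

The symbols of degree $\leq 8$ are:
$$\alpha=\s{1}{1},\hspace{.5cm}\beta=\s{1}{\alpha},\hspace{.5cm}\gamma_1=\s{1}{\alpha^2},\hspace{.5cm}\gamma_2=\s{1}{\beta},\hspace{.5cm}\gamma_3=\s{\alpha}{\alpha},$$
$$\varepsilon_1=\s{1}{\alpha^3},\hspace{.3cm}\varepsilon_2=\s{1}{\alpha\beta},\hspace{.3cm}\varepsilon_{2+i}=\s{1}{\gamma_i}\:(1\leq i\leq 3),\hspace{.3cm}\zeta_1=\s{\alpha}{\alpha^2},\hspace{.3cm}\zeta_2=\s{\alpha}{\beta}.$$
The spaces $\C_1,\C_3,\C_5,\C_7,\C_9$ have dimensions $1,1,2,5,13$. For $n\geq 3$, let $\C'_n$ be the subspace of $\C_n$ spanned by the values of all the operators $\lambda_B$.

\begin{prop}\label{seventeen}
For $n=3,5,7$, $\C'_n=\C_n$. The dimension of $\C'_9$ is $13$ if $K=\Q$, and $12$ if $K=\F_{17}$.
\end{prop}

\begin{proof} In degrees $3$ and $5$, the result follows from:
$$\lambda_\alpha(1)=2\alpha,\hspace{.7cm}\lambda_\alpha(\alpha)=6\beta-2\alpha^2,\hspace{.7cm}\lambda_\beta(1)=\alpha^2+\beta.$$
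In degree $7$:
$$\begin{array}{rclcrcl}
\lambda_{\gamma_1}(1)&=&\alpha^3+\gamma_1,&&\lambda_\beta(\alpha)&=&-\alpha\beta+2\gamma_1+2\gamma_2+\gamma_3,\\
\lambda_{\gamma_2}(1)&=&\alpha\beta+\gamma_2,&&\lambda_\alpha(\alpha^2)&=&-4\alpha^3+8\alpha\beta+2\gamma_1,\\
\lambda_{\gamma_3}(1)&=&2\alpha\beta,&&\lambda_\alpha(\beta)&=&-2\alpha\beta-2\gamma_1+8\gamma_2+2\gamma_3.
\end{array}$$
These elements span $\C_7$, as $6$ is invertible. The space $\C'_9$ is spanned by seventeen elements. The first twelve are:
$$\begin{array}{rcl}
\lambda_{\varepsilon_1}(1),\:\lambda_{\varepsilon_2}(1)&=&\alpha^4+\varepsilon_1,\:\:\alpha^2\beta+\varepsilon_2,\\
\lambda_{\varepsilon_{2+i}}(1)&=&\alpha\gamma_i+\varepsilon_{2+i}\hspace{.5cm}(1\leq i\leq 3),\\
\lambda_{\zeta_1}(1),\:\lambda_{\zeta_2}(1)&=&\alpha^2\beta+\alpha\gamma_1,\:\:\beta^2+\alpha\gamma_2,\\
\lambda_{\gamma_1}(\alpha)&=&\alpha^2\beta-2\alpha\gamma_1+2\varepsilon_1+2\varepsilon_3+\zeta_1,\\
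\lambda_{\gamma_2}(\alpha)&=&\beta^2-2\alpha\gamma_2+2\varepsilon_2+2\varepsilon_4+\zeta_2,\\
\lambda_{\gamma_3}(\alpha)&=&-2\beta^2+2\alpha\gamma_3+4\varepsilon_2,\\
\lambda_\beta(\alpha^2)&=&-4\alpha^2\beta+5\alpha\gamma_1+4\alpha\gamma_2+\zeta_1,\\
\lambda_\beta(\beta)&=&-\beta^2+\alpha\gamma_2-\alpha\gamma_3-\varepsilon_2+2\varepsilon_3+2\varepsilon_4+\varepsilon_5+\zeta_1+2\zeta_2.
\end{array}$$
Let $\theta$ be a linear form vanishing on them, and let $a,b,c$ be its values on $\alpha^4,\alpha^2\beta,\beta^2$. The first ten elements express its other values in terms of $a,b,c$. In particular $\theta(\alpha\gamma_3)=2b+c$, $\theta(\zeta_1)=2a-5b$ and $\theta(\zeta_2)=2b-5c$. The last two elements then give $a=7b+2c$ and $a=b+6c$. So these twelve elements are independent, and $\theta$ is a multiple of the following form:
$$\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c|c}
\alpha^4&\alpha^2\beta&\beta^2&\alpha\gamma_1&\alpha\gamma_2&\alpha\gamma_3&\varepsilon_1&\varepsilon_2&\varepsilon_3&\varepsilon_4&\varepsilon_5&\zeta_1&\zeta_2\\
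\hline 20&2&3&-2&-3&7&-20&-2&2&3&-7&30&-11
\end{array}$$
Here are the five other elements, with the values of this form:
$$\begin{array}{rcl|r}
\lambda_\alpha(\alpha^3)&=&-6\alpha^4+12\alpha^2\beta+2\varepsilon_1&-136\\
\lambda_\alpha(\alpha\beta)&=&-4\alpha^2\beta+4\beta^2-2\alpha\gamma_1+6\alpha\gamma_2+2\alpha\gamma_3+2\varepsilon_2&0\\
\lambda_\alpha(\gamma_1)&=&-2\alpha\gamma_1-4\varepsilon_1+8\varepsilon_2+4\varepsilon_3+2\zeta_1&136\\
\lambda_\alpha(\gamma_2)&=&-2\alpha\gamma_2-2\varepsilon_2-2\varepsilon_3+10\varepsilon_4+2\varepsilon_5+2\zeta_2&0\\
\lambda_\alpha(\gamma_3)&=&-2\beta^2+2\varepsilon_5-4\zeta_1+12\zeta_2&-272
\end{array}$$
As $136=8\cdot 17$, the result follows. \end{proof}

\section{Lie bialgebras}

\subsection{Weights}

We need Lie bialgebras in three settings: graded spaces; graded superspaces, where the parity is that of the degree; and species, that is to say sequences of representations of the symmetric groups, with the induction product. Their degrees are positive. We define $n$-Lie bialgebras by truncation, and we always assume $n\leq 9$.

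For an $(n-1)$-Lie bialgebra $\g$, let $L_n(\g)$ be the quotient of $(\Lambda^2\g)_n$ by the Jacobi relations, and let $M_n(\g)=L_n(\g^*)^*$. Freeness and cofreeness are defined as before. If $\g$ is free, then $L_n(\g)$ is the component of degree $n$ of the free Lie algebra on the generators of $\g$. The cobracket extends uniquely to this free Lie algebra as a $1$-cocycle. The co-Jacobi identity holds on the generators, hence everywhere. So $\delta$ gives a map $\varphi_n:L_n\longrightarrow M_n$. As in lemma \ref{step}, a free and cofree $(n-1)$-Lie bialgebra has a unique minimal extension $\g_n=L_n\oplus Coker(\varphi_n)$. For species, the sections are made equivariant by averaging.

\begin{defi}
A Lie bialgebra is {\rm weighted} if it has a second grading $\g=\bigoplus_{w\in\Z}\g^w$, such that the bracket and the cobracket lower the total weight by $1$.
\end{defi}

The dual is also weighted, with $(\g^*)^w=(\g^{-w})^*$. We grade $L_n$ and $M_n$ so that the maps $L_n\longrightarrow\g_n\longrightarrow M_n$ preserve the weight. Minimal extensions of weighted objects are weighted, and are unique as such. As the dimension of a minimal extension in each weight is $dim(L_n)+dim(M_n)-rank(\varphi_n)$, the dual of a minimal extension is minimal.

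\begin{lemma}\label{weights}
Let $\f$ be a weighted free Lie superalgebra, whose generators have positive degrees, and let $A=\f^0$. We assume that $A$ is odd.
\begin{enumerate}
\item The bracket $S^2A\longrightarrow \f^{-1}$ is injective in degree $\leq 9$.
\item If the generators have weights $\geq 0$, then $\f^{-1}=[A,A]$ and $[\f,\f]^0=[\f^1,A]$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\n$ be the subalgebra generated by $A$. Its component $\n^{-k}$ is spanned by the brackets of $k+1$ elements of $A$.

1. The tensor algebra $U(\f)$ is a free $U(\n)$-module, so $H_2(\n)=Tor_2^{U(\f)}(U(\f)\otimes_{U(\n)}K,K)=0$. An element of $S^2A$ killed by the bracket is a $2$-cycle of weight $0$. All the boundaries have negative weights, so this element is zero.

2. We claim that $[\f^w,\n^{-k}]\subseteq \n$ if $0\leq w\leq k$, and that $[\f^{k+1},\n^{-k}]\subseteq[\f^1,A]$. This is clear if $w=0$ or $k=0$. Otherwise, it follows by induction on $k$ from $[g,[a,m]]=[[g,a],m]\pm[a,[g,m]]$, with $a\in A$ and $m\in\n^{1-k}$. So $\n\oplus\f^{\geq 1}$ contains the generators and is stable under the bracket with them. It is therefore equal to $\f$, and both equalities follow. \end{proof}

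\subsection{Quantization}

We use the quantization of Etingof and Kazhdan \cite{Etingof} in the following form.

\begin{theo}\label{EK}
Let $n\leq 9$. For every $n$-Lie bialgebra $\g$ in graded spaces over $K$, there is an $n$-bialgebra $H(\g)$, whose underlying space is $S(\g)$ in degrees $\leq n$, with product $\sum m_k$ and coproduct $\sum\Delta_k$, such that:
\begin{enumerate}
\item $m_k$ and $\Delta_k$ are universal linear combinations, over $\Z_{(17)}$, of compositions of permutations, brackets and exactly $k$ cobrackets. In particular, $H(\g)$ is functorial in $\g$.
\item $(m_0,\Delta_0)$ is the enveloping algebra of $\g$, identified with $S(\g)$ by symmetrization.
\item $\Delta_1-\Delta_1^{op}=\delta$ on $\g$.
\end{enumerate}
\end{theo}

Over $\Q$, this is the theorem of \cite{Etingof} with $\hbar=1$. Indeed, the cocycle identity allows one to apply all the cobrackets first, so $m_k$ and $\Delta_k$ vanish in degree $\leq k$.

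Let us explain the denominators, using the explicit construction of \cite{Severa}. Its ingredients are the Drinfeld-Yetter module $U(\g)$, its coproduct, the functor of coinvariants, inverses of maps congruent to isomorphisms modulo $\hbar$, the braiding $e^{\hbar t/2}$, and a Drinfeld associator $\Phi(\hbar t_{12},\hbar t_{23})$. Only the last two introduce denominators, and in degree $\leq 9$ only their terms of order $\leq 8$ are used. By \cite{Alekseev}, there is a rational associator whose coefficients of order $m$ belong to $\Z_{(p)}$ whenever $m\leq p-2$. Symmetrization only requires the inverse of $9!$. So the formulas are defined over $\Z_{(17)}$.

\begin{prop}\label{transfer}
Let $\g$ be a free weighted $n$-Lie bialgebra, generated in degrees $<n$, and cofree up to degree $n-1$. Then $H=H(\g)$ is free, generated in degrees $<n$, and cofree up to degree $n-1$. Moreover, $Prim(H)=Prim(\g)$.
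\end{prop}

\begin{proof} We filter $S(\g)$ by the total weight. Each bracket and each cobracket lowers the weight by $1$. So, modulo lower weights, $H$ is the symmetric bialgebra $S(\g)$. In particular, $S^{\geq 2}(\g)$ is contained in $H_+^2$ modulo lower weights.

For $a,b\in\g$ homogeneous, the commutator of $a$ and $b$ in $H$ is $[a,b]$, plus terms containing a cobracket. Those which have the same weight as $[a,b]$ contain no bracket, so they belong to $S^3(\g)$. Let $Q$ be a homogeneous space of generators of $\g$. By induction on the weight, $H_+=Q+H_+^2$. So $Q$ generates $H$. As $S(\g)$ and $T(Q)$ have the same dimensions up to degree $n$, $H$ is free.

If $u\in Prim(\g)$ is homogeneous for the degree, then $Ku$ is a Lie sub-bialgebra with zero bracket and zero cobracket. By functoriality, $u\in Prim(H)$. Conversely, let $z\in Prim(H)$, and let $z_0$ be its component of highest weight. It is primitive in the symmetric bialgebra, so $z_0\in\g$. In the next weight, the antisymmetric part of $\tdelta(z)$ is $\delta(z_0)$, as $\Delta_0$ is cocommutative. So $z_0\in Prim(\g)$, and by induction $z\in Prim(\g)$.

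Finally, the connected coalgebra $H$ embeds in the tensor coalgebra on $Prim(H)$. As $\g^*$ is free up to degree $n-1$, these two coalgebras have the same dimensions in degrees $<n$. \end{proof}

\section{A sequence which is not realized in characteristic $17$}

\subsection{The minimal Lie superbialgebra on one odd element}

We start from $\g_1=Kx$, with $x$ odd of weight $0$, and we take minimal extensions up to degree $8$. We then let $\g$ be the free Lie superalgebra on the generators so obtained, with its cobracket. So $\g_9=L_9$.

By uniqueness, $\g^*$ is isomorphic to $\g$ up to degree $8$. Hence, for $n\leq 9$, $M_n^w$ and $L_n^{-w}$ have the same dimension. The sum of the degree and the weight is always odd. We put:
$$A=\g^0,\hspace{1cm}A^*=(\g^*)^0,\hspace{1cm} U=\g^1,\hspace{1cm}U'=(\g^*)^1.$$

In the Drinfeld double $\g\oplus\g^*$, the bracket still lowers the weight by $1$. So $U\oplus U'$ is a Lie algebra, which is even and acts on the odd space $A\oplus A^*$. It preserves the invariant form, which is symplectic on this space. As $\g$ and $\g^*$ are subalgebras, $\xi\in U$ and $\eta\in U'$ act by matrices:
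$$X_\xi=\begin{pmatrix}\lambda_\xi&B_\xi\\0&-\lambda_\xi^T\end{pmatrix},\hspace{1cm}
Y_\eta=\begin{pmatrix}\mu_\eta&0\\C_\eta&-\mu_\eta^T\end{pmatrix}.$$
Here $\lambda_\xi(a)=[\xi,a]$, $B_\xi\in S^2A$, and $C_\eta$ is a symmetric bilinear form on $A$.

By invariance, the maps $B$ and $C$ are, up to non-zero constants, the transposes of the brackets $S^2A^*\longrightarrow\g^*$ and $S^2A\longrightarrow\g$. In particular, $B_\xi$ is a fixed multiple of the component of $\delta(\xi)$ in $A\otimes A$. By lemma \ref{weights}, {\it $B$ and $C$ are surjective in degree $\leq 8$}.

We write $[\eta,\xi]=\xi'+\eta'$, with $\xi'\in U$ and $\eta'\in U'$. The blocks of $[Y_\eta,X_\xi]=X_{\xi'}+Y_{\eta'}$ give:
\begin{equation}\label{E5}
[\mu_\eta,\lambda_\xi]=B_\xi C_\eta+\lambda_{\xi'}+\mu_{\eta'},\hspace{.7cm} B_{\xi'}=\mu_\eta\cdot B_\xi,\hspace{.7cm} C_{\eta'}=C_\eta\cdot\lambda_\xi.
\end{equation}
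This is relation (\ref{E4}). Similarly, for $\xi_1,\xi_2\in U$:
\begin{equation}\label{E6}
B_{[\xi_1,\xi_2]}=\lambda_{\xi_1}\cdot B_{\xi_2}-\lambda_{\xi_2}\cdot B_{\xi_1}.
\end{equation}

We shall say that {\it $A$ is identified with $\C$ below $n$} if there are isomorphisms $A_m\simeq\C_m$, for $m<n$, under which $\lambda_\xi=\lambda_{B_\xi}$ and $\mu_\eta=\mu_{C_\eta}$, as maps between components of degrees $<n$. This holds for $n=3$, with $x=1$.

\begin{lemma}\label{induction}
Let $n\in\{3,5,7,9\}$. We assume that $A$ is identified with $\C$ below $n$, and that the generators of $\g$ of degree $\leq 5$ and $<n$ have weights $\geq 0$. If $n\geq 7$, we also assume that the generators of degree $\leq 3$ have weights $\leq 1$. Then:
\begin{enumerate}
\item $L_n^0=[U,A]_n$, and the rank of $\varphi_n$ on $L_n^0$ is $dim(\C'_n)$.
\item If $n\leq 7$ and $dim(L_n^0)\leq dim(\C_n)$, then $\g$ has no generator of degree $n$ and weight $0$, and $A$ is identified with $\C$ below $n+2$.
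\end{enumerate}
\end{lemma}

\begin{proof} 1. Consider a Lie monomial of degree $n$ in the generators of degree $<n$, and suppose that it contains a generator of negative weight. This generator has degree $\geq 6$, so the others have degree $\leq 3$ and weight $\leq 1$. Hence, the monomial has negative weight. So $L_n^0$ and $U_m$, for $m<n$, only involve generators of weights $\geq 0$, and lemma \ref{weights} gives $L_n^0=[U,A]_n$. In the same way, the elements of degree $n$ and weight $0$ of $[\g^*,\g^*]$ are those of $[U',A^*]$. By duality, for $a\in A_n$:
$$\delta(a)=0\:\Longleftrightarrow\:\mu_\eta(a)=0\mbox{ for all }\eta\in U'.$$

Let $a=\sum\lambda_{\xi_i}(c_i)\in L_n^0$, and let $\tilde a=\sum\lambda_{B_{\xi_i}}(c_i)\in\C_n$. Formulas (\ref{E5}) and (\ref{E4}) express $\mu_\eta(a)$ and $\mu_{C_\eta}(\tilde a)$ in the same way, using only operators between components of degrees $<n$. So $\mu_\eta(a)=\mu_{C_\eta}(\tilde a)$. As $C$ is surjective, lemma \ref{separate} shows that $\delta(a)=0$ if, and only if, $\tilde a=0$. As $B$ is surjective, $a\longmapsto\tilde a$ is a well-defined surjection from $L_n^0$ to $\C'_n$, with the same kernel as $\varphi_n$.

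2. By proposition \ref{seventeen}, $\C'_n=\C_n$. So this surjection is bijective and $\varphi_n$ is injective on $L_n^0$. As $dim(M_n^0)=dim(L_n^0)$, its cokernel in weight $0$ vanishes. So $A_n=L_n^0$, and $a\longmapsto\tilde a$ is the required isomorphism. \end{proof}

\begin{prop}\label{rank}
The rank of $\varphi_9$ on $L_9^0$ is $13$ if $K=\Q$, and $12$ if $K=\F_{17}$.
\end{prop}

\begin{proof} We follow the construction of $\g$.

{\it Degree $2$.} The space $L_2$ is spanned by $[x,x]$, of weight $-1$. So $M_2$ has weight $1$, $\varphi_2=0$, and there is one generator $y$, of weight $1$. We normalize it by $B_y=\alpha$.

{\it Degree $3$.} As $[x,[x,x]]=0$, $L_3$ is spanned by $u=[y,x]$, of weight $0$. By lemma \ref{induction}, there is no generator, and $A_3\simeq\C_3$.

{\it Degree $4$.} As $[y,y]=0$, $L_4$ is spanned by $[x,u]$, which is non-zero, of weight $-1$. So there is one generator $z$, of weight $1$. We normalize it by $B_z=\beta$.

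{\it Degree $5$.} The space $L_5$ has for basis $[y,u]$ and $[z,x]$, of weight $0$, and $[x,[x,u]]$, of weight $-2$. By lemma \ref{induction}, $A_5\simeq\C_5$, and the only generator is an element $v$ of weight $2$. So the hypotheses of lemma \ref{induction} on the generators hold from now on.

{\it Degree $6$.} The space $L_6^1$ is spanned by $[y,z]$ and $[x,v]$. By (\ref{E6}):
$$B_{[y,z]}=\lambda_\alpha\cdot\beta-\lambda_\beta\cdot\alpha=(2\gamma_3+6\gamma_2-2\gamma_1)-(2\gamma_1+2\gamma_2)=-4\gamma_1+4\gamma_2+2\gamma_3.$$
Because of its degree and its weight, $\delta(v)$ is a non-zero linear combination of $x\wedge z$ and $y\wedge u$. As $\delta(x)=0$, $\delta([x,v])$ is obtained by letting $x$ act on $\delta(v)$. Its component in $A\otimes A$ is then a non-zero linear combination of $\s{x}{[z,x]}=\gamma_1+\gamma_2$ and $\s{u}{u}=4\gamma_3$. So $B_{[y,z]}$ and $B_{[x,v]}$ are independent, and $\varphi_6$ is injective in weight $1$. By minimality and lemma \ref{weights}:
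$$dim(U_6)=dim(M_6^1)=dim(L_6^{-1})=dim((S^2A)_6)=3.$$

{\it Degree $7$.} By the Jacobi identity, $L_7^0=[U,A]_7$ is spanned by $[y,[y,u]]$, $[y,[z,x]]$ and $[U_6,x]$. Its dimension is at most $5$, so $A_7\simeq\C_7$ by lemma \ref{induction}.

{\it Degree $9$.} By lemma \ref{induction}, the rank is $dim(\C'_9)$. We conclude with proposition \ref{seventeen}. \end{proof}\\

{\bf Remark.} The element $[x,u]$ is primitive and decomposable, but it is not a sum of brackets of primitive elements. So the kernel of $\varphi_n$ cannot be read from the Lie algebra of primitive elements of lower degrees, even over $\Q$. We have made no use of the numerical criterion of \cite{Foissy2}.

\subsection{Application to Hopf algebras}

\begin{theo}\label{main}
The inclusion $\E_9(\F_{17})\subseteq\E_9(\Q)$ is strict. In other words, there is a free and cofree Hopf algebra over $\Q$ whose dimensions in degrees $\leq 9$ are not those of any free and cofree Hopf algebra over a field of characteristic $17$.
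\end{theo}

\begin{proof} Let $R=\Z_{(17)}$. We perform minimal extensions of weighted Lie bialgebras in species over $R$, starting from $\mathbf{g}_1=R$, of weight $0$. Suppose that $\mathbf{g}$ is constructed up to degree $n-1$, with $n\leq 9$, and that $\mathbf{g}$ and $\mathbf{g}^*$ are free Lie algebras on free $R$-modules in these degrees. Then $L_n$ and $M_n$ are free $R$-modules, and they commute with base change. If $Coker(\varphi_n)$ has no torsion, we put $\mathbf{g}_n=L_n\oplus Coker(\varphi_n)$, using an equivariant homogeneous section of $M_n\longrightarrow Coker(\varphi_n)$. The hypotheses then hold up to degree $n$.

If $V$ is a free $R$-supermodule placed in degree $1$, we put $\mathbf{g}(V)_m=\mathbf{g}_m\otimes_{\mathfrak{S}_m}V^{\otimes m}$. As $9!$ is invertible in $R$, this functor is exact and monoidal. So it commutes with $L_n$, $M_n$ and $\varphi_n$.

Suppose that no torsion appears in degree $\leq 9$, and let $V$ be odd, of rank one. For $K=\Q$ and $K=\F_{17}$, $\mathbf{g}(V)\otimes K$ agrees up to degree $8$ with the Lie superbialgebra $\g$ of the preceding paragraph. As $Coker(\varphi_9)$ has no torsion, the rank of $\varphi_9$ in weight $0$ is the same for the two fields. This contradicts proposition \ref{rank}.

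So there is a first $n\leq 9$ for which $Coker(\varphi_n)$ has torsion. We now take $V=R^9$, with no signs. The map $\varphi_n$ of $\mathbf{g}$ is a direct summand of the map $\varphi_n$ of $\mathbf{g}(V)$, namely its multilinear part in $n$ basis vectors. Hence, the kernel of $\varphi_n$ for $\mathbf{g}(V)\otimes K$ has a larger dimension for $K=\F_{17}$ than for $K=\Q$.

Let $\g_K$ be the $n$-Lie bialgebra obtained from $\mathbf{g}(V)\otimes K$ by putting $L_n$ in degree $n$, and let $H_K=H(\g_K)$. The dimensions $h_1,\ldots,h_n$ of $H_K$ do not depend on $K$. By proposition \ref{transfer}, $H_K$ is free and cofree up to degree $n-1$, and its component of degree $n$ is $L_n(H_K)$. Moreover, the kernel of its map $\varphi_n$ is $Prim(H_K)_n=Prim(\g_K)_n$. Let $r_K$ be the dimension of this kernel, which is also that of the cokernel. Then $r_\Q<r_{\F_{17}}$.

By lemma \ref{step}, the sequence $(h_1,\ldots,h_{n-1},h)$ belongs to $\E_n(K)$ if, and only if, $h\geq h_n+r_K$. So $(h_1,\ldots,h_{n-1},h_n+r_\Q)$ belongs to $\E_n(\Q)$ and not to $\E_n(\F_{17})$. We extend it to an element of $\E_9(\Q)$, and we conclude with proposition \ref{compare}. \end{proof}

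\end{document}
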